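\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem*{remark}{\bf Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Cp{\mathrm{Cap}}
\def\MA{\mathrm{MA}}
\def\vol{\mathrm{vol}}

\title{Strong subadditivity of the Bedford--Taylor capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a pseudoconvex domain in $\C^n$. We prove that the Bedford--Taylor capacity relative to $\Omega$ is strongly subadditive. It even satisfies Ingleton's inequality, which we obtain by expressing the capacity through volumes of balls of polynomials. For $n\ge2$, Choquet's alternating inequality of order three fails, and the Monge--Amp\`ere capacity of a K\"ahler form on $\P^n$ need not be strongly subadditive.
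\end{abstract}

\maketitle

\noindent
{\bf Classification AMS 2020}: 32U20, 32W20, 31C15.

\section{Introduction}

Let $\Omega$ be an open set in $\C^n$. We normalize $dd^c=\frac{i}{\pi}\partial\bar\partial$ and write $\MA(u):=(dd^cu)^n$ for a locally bounded plurisubharmonic (psh) function $u$. The \emph{Bedford--Taylor capacity} of a Borel set $A\subset\Omega$ is
$$\Cp(A,\Omega):=\sup\Big\{\int_A\MA(u):\ u\text{ psh on }\Omega,\ 0\le u\le1\Big\}.$$
We omit $\Omega$ when no confusion can arise. For $n=1$ this is the Green capacity. Choquet \cite{Ch} proved that the Green capacity is \emph{strongly subadditive}:
\begin{equation}\label{ssa}
\Cp(A\cup B)+\Cp(A\cap B)\le\Cp(A)+\Cp(B),
\end{equation}
and he based his proof of the capacitability of Borel sets on this inequality. He showed moreover that it is \emph{alternating of order $p$} for every $p\ge1$, that is,
\begin{equation}\label{alt}
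\sum_{S\subset\{1,\dots,p\}}(-1)^{|S|}\,\Cp\Big(A_0\cup\bigcup_{i\in S}A_i\Big)\le0
\end{equation}
for all compact sets $A_0,\dots,A_p$. The case $p=1$ is monotonicity, and the case $p=2$ amounts to \eqref{ssa}.

In higher dimension, Bedford and Taylor \cite{BT} obtained countable subadditivity and capacitability without \eqref{ssa}. In one variable, \eqref{ssa} also holds pointwise, for the equilibrium potentials of the four sets. Thorbi\"ornson \cite{Th} showed in 1988 that strong subadditivity fails for extremal psh functions of several variables. For the capacity itself, to our knowledge, neither a proof of \eqref{ssa} nor a counterexample was known for any $n\ge2$. Our first result settles the question on pseudoconvex domains.

\begin{theorem}\label{th:main}
Let $\Omega\subset\C^n$ be a pseudoconvex domain. Then \eqref{ssa} holds for all Borel sets $A,B\subset\Omega$.
\end{theorem}

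Taking infima over open neighborhoods gives \eqref{ssa} for the outer capacity of arbitrary sets. Strong subadditivity is also the exact condition for a Choquet integral to be sublinear, see \cite{Ch,PS}. Hence we get the following.

\begin{corollary}
Let $\Omega\subset\C^n$ be a pseudoconvex domain. The functional $f\mapsto\int_0^\infty\Cp(\{|f|>t\},\Omega)\,dt$ satisfies the triangle inequality on Borel functions.
\end{corollary}

To explain the proof, consider first $n=1$. Then $\Cp(K)$ is the infimum of the Dirichlet integrals of functions which vanish on $\partial\Omega$ and are at most $-1$ on $K$. The Dirichlet integrals of $\min(u,v)$ and $\max(u,v)$ add up to those of $u$ and $v$, and \eqref{ssa} follows. For $n\ge2$ the Dirichlet integral becomes $\int-u\,\MA(u)$, and only psh competitors are allowed. So $\min(u,v)$ has to be replaced by its largest psh minorant, and the identity becomes an inequality (Proposition \ref{pr:diamond}). This energy inequality is not new. It follows from the triangle inequality for Darvas' distance $d_1$ \cite{Da,DDL1}, whose local version is due to \AA hag and Czy\.z \cite{AC}. Its bearing on \eqref{ssa} seems to have gone unnoticed.

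A different method gives a stronger inequality. Ingleton \cite{In} discovered it for the dimensions of sums of four vector subspaces.

\begin{theorem}\label{th:ingleton}
Let $\Omega\subset\C^n$ be a pseudoconvex domain. For all Borel sets $A,B,C,D\subset\Omega$,
\begin{multline}\label{ing}
\Cp(A)+\Cp(B)+\Cp(C\cup D)+\Cp(A\cup B\cup C)+\Cp(A\cup B\cup D)\\
\le\Cp(A\cup B)+\Cp(A\cup C)+\Cp(B\cup C)+\Cp(A\cup D)+\Cp(B\cup D).
\end{multline}
\end{theorem}

For sets of finite capacity, the choice $C=D=A\cap B$ gives back \eqref{ssa}. On the other hand, \eqref{ing} is not a formal consequence of monotonicity and \eqref{ssa}, since the rank function of the V\'amos matroid violates it. The proof uses the theorem of Berman and Boucksom \cite{BB} on volumes of balls of polynomials. The idea that the capacity measures the size of a set of holomorphic functions goes back to the work of Zakharyuta and Nivoche on Kolmogorov's entropy problem, see \cite{Ni}.

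For $n=1$, inequality \eqref{ing} follows from Choquet's inequalities \eqref{alt}. In higher dimension these stop at $p=2$.

\begin{theorem}\label{th:three}
Let $n\ge2$ and let $\Omega\subset\C^n$ be a bounded hyperconvex domain.

(i) There are compact sets $A_0,\dots,A_3\subset\Omega$ for which \eqref{alt} fails with $p=3$.

(ii) If a random closed subset of $\Omega$ almost surely misses each given complex hyperplane, then it almost surely misses some fixed non-pluripolar compact set.
\end{theorem}

If a capacity $T$ is alternating of all orders, then by Choquet's representation theorem $1-e^{-T}$ is the hitting probability of a random closed set (see \cite{Mo}). By (ii), the null sets of such a capacity are never exactly the pluripolar sets. So the failure in (i) cannot be repaired by passing to an equivalent capacity. This should be compared with \cite{FO}, where pluripolar sets are characterized by a whole family of diffusions.

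On compact K\"ahler manifolds the answer is different. The capacity $\Cp_\omega$ of \cite{Ko,GZ} can violate \eqref{ssa}, although it is always comparable to a strongly subadditive capacity, see Theorem \ref{th:global}. We do not know whether Theorem \ref{th:main} holds without pseudoconvexity.

Theorems \ref{th:main}, \ref{th:ingleton} and \ref{th:three} are proved in Sections \ref{sec:energy}, \ref{sec:ingleton} and \ref{sec:three} respectively. Section \ref{sec:global} treats the compact case.

\section{Energy of envelopes and strong subadditivity}\label{sec:energy}

We use freely the basic results of \cite{BT}, for which see also \cite{Kl,GZbook}. A bounded open set, connected or not, is \emph{hyperconvex} if it carries a negative continuous psh function tending to $0$ at the boundary.

\subsection{Reduction to thick compact sets}
Let $K$ be a compact subset of a hyperconvex set $\Omega$. Its relative extremal function is
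$$u_K:=\big(\sup\{u\text{ psh on }\Omega:\ u\le0,\ u\le-1\text{ on }K\}\big)^*,$$
where $*$ denotes upper semicontinuous regularization. It tends to $0$ at $\partial\Omega$ and equals $-1$ on $K$ outside a pluripolar set. The measure $\MA(u_K)$ is supported on $K$ and has mass $\Cp(K,\Omega)$.

We call a compact set \emph{thick} if it is a union of closed balls of one positive radius. Finite unions of thick sets are thick. If $K$ is thick, then $u_K$ is continuous and equals $-1$ on $K$.

For sets $A_1,\dots,A_p$ and $S\subset\{1,\dots,p\}$, put $A_S:=\bigcup_{i\in S}A_i$. By a \emph{union inequality} we mean an inequality
$$\sum_Sa_S\,\Cp(A_S)\le\sum_Sb_S\,\Cp(A_S)$$
with fixed coefficients $a_S,b_S\ge0$.

\begin{lemma}\label{le:reduce}
Let $\Omega$ be the union of an increasing sequence of hyperconvex sets $\Omega_j$. If a union inequality holds for thick compact sets in each $\Omega_j$, then it holds for Borel sets in $\Omega$.
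\end{lemma}

\proof
The closed $\delta$-neighborhood of a compact set $K\subset\Omega_j$ is thick, and its capacity in $\Omega_j$ decreases to that of $K$ as $\delta\to0$. Taking neighborhoods commutes with unions. So the inequality holds for all compact sets in $\Omega_j$.

Next, let $K\subset\Omega$ be compact. Its extremal functions relative to the $\Omega_j$ decrease to a psh function $u$ on $\Omega$ with $-1\le u\le0$. Their Monge--Amp\`ere measures are supported on $K$ and converge weakly to $\MA(u)$. Hence
$$\Cp(K,\Omega)\le\lim_j\Cp(K,\Omega_j)=\int_K\MA(u)\le\Cp(K,\Omega),$$
and the inequality holds for compact sets in $\Omega$.

Finally, let the $A_i$ be Borel sets. By inner regularity of Radon measures, $\Cp(A_S,\Omega)$ is the supremum of $\Cp(K_S,\Omega)$ over all compact sets $K_i\subset A_i$. Since there are finitely many $S$, we can choose increasing sequences of compact sets which realize all these suprema at once.
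\endproof

\subsection{Energy estimates}
Let $\Omega$ be hyperconvex. Let $\mathcal E_0$ be the cone of bounded negative psh functions which tend to $0$ at $\partial\Omega$ and have finite Monge--Amp\`ere mass. We recall from \cite{Ce1,Ce2} that integration by parts is valid in $\mathcal E_0$, that a psh function lying between an element of $\mathcal E_0$ and $0$ belongs to $\mathcal E_0$, and that total mixed Monge--Amp\`ere masses decrease when the functions increase.

Put $e(u):=\int-u\,\MA(u)$. For $u,v\in\mathcal E_0$, integration by parts gives
\begin{equation}\label{cocycle}
e(u)-e(v)=\sum_{j=0}^n\int(v-u)(dd^cu)^j\wedge(dd^cv)^{n-j}.
\end{equation}
Two consecutive terms differ by $\int d(u-v)\wedge d^c(u-v)\wedge T$ with $T$ a positive current, so the terms increase with $j$. Therefore
\begin{equation}\label{convex}
(n+1)\int(v-u)\,\MA(v)\le e(u)-e(v)\le(n+1)\int(v-u)\,\MA(u).
\end{equation}
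In particular $e$ is decreasing. If $w\in\mathcal E_0$ and $w\le-1$ on a compact set $K$, then $w\le u_K$, and so
\begin{equation}\label{dirichlet}
e(w)\ge e(u_K)=\Cp(K,\Omega).
\end{equation}

For a bounded continuous function $f$, let $P(f)$ be the largest psh function below $f$. The measure $\MA(P(f))$ is carried by $\{P(f)=f\}$. We write $P(u,v):=P(\min(u,v))$. We also need Demailly's inequality: if $w\le w'$ are bounded psh functions on an open set, then
\begin{equation}\label{contact}
\mathbf 1_{\{w=w'\}}\MA(w)\le\MA(w').
\end{equation}

We include a proof of the next result for completeness. It varies the obstacle, as in \cite{DDL1,AC}.

\begin{proposition}\label{pr:diamond}
For continuous $u,v\in\mathcal E_0$, we have
$$e(P(u,v))+e(\max(u,v))\le e(u)+e(v).$$
\end{proposition}

\proof
Put $m:=\max(u,v)$ and $g:=m-v=\max(u-v,0)$. For $0\le t\le1$, let
$$v_t:=m-tg=(1-t)m+tv,\qquad f_t:=u-tg,\qquad w_t:=P(f_t).$$
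Then $w_0=u$ and $w_1=P(u,v)$. Both $v_t$ and $w_t$ lie between $u+v$ and $0$, so they belong to $\mathcal E_0$.

On the open set $\{g>0\}$ we have $m=u$, and hence $f_t=v_t$. On this set, $w_t\le v_t$ and $\MA(w_t)$ is carried by $\{w_t=v_t\}$. By \eqref{contact},
$$\int g\,\MA(w_t)\le\int g\,\MA(v_t)=:\gamma(t).$$
Note that $\gamma$ is a polynomial. Let $s<t$. Since $w_s\le f_s$ everywhere and $w_t=f_t$ almost everywhere for $\MA(w_t)$, inequality \eqref{convex} gives
$$e(w_t)-e(w_s)\le(n+1)\int(f_s-f_t)\,\MA(w_t)\le(n+1)(t-s)\gamma(t).$$
It also gives
$$e(v_t)-e(v_s)\ge(n+1)(t-s)\gamma(s).$$
We sum both estimates over a partition of $[0,1]$ and let the mesh tend to $0$. This yields
$$e(P(u,v))-e(u)\le(n+1)\int_0^1\gamma(t)\,dt\le e(v)-e(m),$$
as required.
\endproof

\begin{proof}[End of the proof of Theorem \ref{th:main}]
It suffices to prove the union inequality
$$\Cp(A\cup B\cup C)+\Cp(C)\le\Cp(A\cup C)+\Cp(B\cup C)$$
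and then to take $C=A\cap B$. By Lemma \ref{le:reduce}, we may assume that $\Omega$ is hyperconvex and that $A,B,C$ are thick compact sets. Let $u:=u_{A\cup C}$ and $v:=u_{B\cup C}$. Then $P(u,v)\le-1$ on $A\cup B\cup C$, and $\max(u,v)=-1$ on $C$. By \eqref{dirichlet} and Proposition \ref{pr:diamond},
$$\Cp(A\cup B\cup C)+\Cp(C)\le e(P(u,v))+e(\max(u,v))\le e(u)+e(v).$$
The right-hand side equals $\Cp(A\cup C)+\Cp(B\cup C)$.
\end{proof}

\section{Proof of Theorem \ref{th:ingleton}}\label{sec:ingleton}

\subsection{Volume estimates}
Let $Q,Q'$ be convex bodies in $\R^N$, symmetric about the origin. Put $r(Q):=-\log\vol(Q)$. In this subsection, $O(N)$ denotes a quantity bounded by an absolute constant times $N$. The first lemma is a rough form of inequalities of Rogers and Shephard \cite{RS}.

\begin{lemma}\label{le:modular}
We have $r(Q\cap Q')+r(Q+Q')=r(Q)+r(Q')+O(N)$.
\end{lemma}

\proof
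The function $h(x):=\vol(Q\cap(x-Q'))$ is supported on $Q+Q'$, and its integral is $\vol(Q)\vol(Q')$. The difference of two points of $Q\cap(x-Q')$ lies in $2(Q\cap Q')$. Hence $h\le2^N\vol(Q\cap Q')$. If $x=(a+b)/2$ with $a\in Q$ and $b\in Q'$, then $Q\cap(x-Q')$ contains $\frac12a+\frac12(Q\cap Q')$. Hence $h\ge2^{-N}\vol(Q\cap Q')$ on $\frac12(Q+Q')$. Integrating these two bounds gives the lemma.
\endproof

If $Q$ and $Q'$ lie in a symmetric convex body $R$, then $Q+Q'\subset2R$, and so
\begin{equation}\label{subm}
r(Q\cap Q')+r(R)\le r(Q)+r(Q')+O(N).
\end{equation}

\begin{lemma}\label{le:ingvol}
Let $Q_1,\dots,Q_4$ be symmetric convex bodies in $\R^N$. Write $r_{12}:=r(Q_1\cap Q_2)$, and similarly for other sets of indices. Then
$$r_1+r_2+r_{34}+r_{123}+r_{124}\le r_{12}+r_{13}+r_{23}+r_{14}+r_{24}+O(N).$$
\end{lemma}

\proof
We adapt the proof for vector spaces, with $R:=Q_1+Q_2$ playing the role of the intersection of the first two spaces. By Lemma \ref{le:modular},
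$$r_1+r_2\le r_{12}+r(R)+O(N).$$
For $i=3,4$, the bodies $Q_1\cap Q_i$ and $Q_2\cap Q_i$ lie in $R\cap Q_i$. By \eqref{subm},
$$r_{12i}+r(R\cap Q_i)\le r_{1i}+r_{2i}+O(N).$$
Finally $r_{34}\le r(R\cap Q_3\cap Q_4)$, so \eqref{subm} also gives
$$r_{34}+r(R)\le r(R\cap Q_3)+r(R\cap Q_4)+O(N).$$
The sum of these four inequalities is the assertion.
\endproof

\subsection{Capacity and balls of polynomials}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and write $\omega_u:=\omega+dd^cu$. The Monge--Amp\`ere energy $E$ of bounded $\omega$-psh functions is determined by $E(0)=0$ and
\begin{equation}\label{E}
E(u)-E(v)=\frac1{n+1}\sum_{j=0}^n\int_X(u-v)\,\omega_u^j\wedge\omega_v^{n-j}.
\end{equation}

Let $\mathcal L$ be the class of psh functions $u$ on $\C^n$ such that $u-\log^+|z|$ is bounded above. Let $\mathcal L^+$ be the subclass where this difference is bounded. Subtracting $\phi_{FS}:=\frac12\log(1+|z|^2)$ identifies $\mathcal L^+$ with the bounded $\omega$-psh functions on $\P^n$, for the Fubini--Study form $\omega$. In this way $E$ is defined on $\mathcal L^+$, and \eqref{E} holds with $dd^cu,dd^cv$ in place of $\omega_u,\omega_v$. We call $\phi\in\mathcal L^+$ a \emph{continuous weight} if $\phi-\phi_{FS}$ extends continuously to $\P^n$.

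Let $\mathcal P_k$ be the space of polynomials of degree at most $k$, with a fixed Lebesgue measure. Its complex dimension is $N_k=O(k^n)$. For a continuous weight $\phi$, consider the symmetric convex body
$$Q_k(\phi):=\{p\in\mathcal P_k:\ |p|\le e^{k\phi}\text{ on }\C^n\}.$$
We need the following special case of \cite[Theorem A]{BB}: for two continuous weights $\phi,\phi'$,
\begin{equation}\label{BB}
\lim_{k\to\infty}\frac1{2kN_k}\log\frac{\vol\,Q_k(\phi)}{\vol\,Q_k(\phi')}=E(\phi)-E(\phi').
\end{equation}

Consider a polynomial polyhedron $\Omega=\{\psi<0\}$, where
$$\psi:=\max\Big(\max_i\log\frac{|z_i|}{\rho},\ \max_l\frac1d\log|p_l|\Big),$$
with $\rho>0$ and finitely many $p_l\in\mathcal P_d$. The set $\Omega$ is hyperconvex, and $\phi:=\max(\psi,0)$ is a continuous weight. For $t>0$ and a compact set $K\subset\Omega$, put
$$Q_{k,t}(K):=\{p\in Q_k(\phi+t):\ |p|\le1\text{ on }K\}.$$

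\begin{lemma}\label{le:quant}
If $K$ is thick and $\psi\le-t$ on $K$, then
$$\lim_{k\to\infty}\frac1{2kN_k}\log\frac{\vol\,Q_k(\phi+t)}{\vol\,Q_{k,t}(K)}=\frac{t^{n+1}}{n+1}\Cp(K,\Omega).$$
\end{lemma}

\proof
Extend $u_K$ by $0$ outside $\Omega$, and let $H:=\phi+t+tu_K$. The function $\psi/t$ competes in the definition of $u_K$. Hence $H-t$ equals $tu_K=\max(tu_K,\psi)$ on $\Omega$, and it equals $\psi$ outside $\Omega$. Since $u_K$ tends to $0$ at $\partial\Omega$, the gluing lemma shows that $H$ is psh. So $H$ is a continuous weight.

We have $H\le\phi+t$, and $H=0$ on $K$. Thus $Q_k(H)\subset Q_{k,t}(K)$. Conversely, if $p\in Q_{k,t}(K)$, then $(kt)^{-1}\log|p|-1$ competes in the definition of $u_K$, so $p\in Q_k(H)$. By \eqref{BB}, the limit in the statement is $E(\phi+t)-E(H)$.

The difference $\phi+t-H=-tu_K$ vanishes outside $\Omega$, and $dd^c\phi=0$ on the open set $\Omega$. So only one term of \eqref{E} is left, and
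$$(n+1)\big(E(\phi+t)-E(H)\big)=t^{n+1}\int_\Omega-u_K\,\MA(u_K)=t^{n+1}\Cp(K,\Omega).$$
This proves the lemma.
\endproof

\begin{proof}[End of the proof of Theorem \ref{th:ingleton}]
Assume first that $\Omega$ is a polynomial polyhedron and that $A,B,C,D$ are thick. Choose $t>0$ with $\psi\le-t$ on their union. By definition,
$$Q_{k,t}(K\cup K')=Q_{k,t}(K)\cap Q_{k,t}(K').$$
Apply Lemma \ref{le:ingvol} to the bodies $Q_{k,t}(A),\dots,Q_{k,t}(D)$ in $\mathcal P_k\simeq\R^{2N_k}$. Subtract $5\,r(Q_k(\phi+t))$ from both sides and divide by $2kN_k$. The error term becomes $O(1/k)$, and Lemma \ref{le:quant} gives \eqref{ing} as $k\to\infty$.

A pseudoconvex Runge open set is an increasing union of polynomial polyhedra. By Lemma \ref{le:reduce}, the theorem holds on all such sets, in every dimension.

Now let $\Omega$ be any pseudoconvex domain. By Lemma \ref{le:reduce}, it suffices to treat compact sets in a sublevel set $\Omega'$ of a smooth strictly psh exhaustion function. Such a set is hyperconvex and Runge in $\Omega$. Choose a proper holomorphic map $F:\Omega\to\C^M$. Its graph is a closed submanifold of $\C^{n+M}$. Let $K'\supset\Omega'$ be a holomorphically convex compact subset of $\Omega$. By Cartan's theorems, the part of the graph over $K'$ is polynomially convex. So it has a neighborhood $W\subset\Omega\times\C^M$ which is an open polynomial polyhedron.

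Let $\Delta\subset\C^M$ be a small polydisc centered at $0$. The automorphism $(z,\zeta)\mapsto(z,F(z)+\zeta)$ of $\Omega\times\C^M$ maps $\Omega'\times\Delta$ onto a pseudoconvex set $T\subset W$. Holomorphic functions on $T$ are locally uniform limits of holomorphic functions on $\Omega\times\C^M$, and the latter are locally uniform limits of polynomials on $W$. Hence $T$ is Runge.

The capacity is invariant under biholomorphisms, so \eqref{ing} holds in $\Omega'\times\Delta$. Fix a closed polydisc $L\subset\Delta$. B\l ocki's product formula \cite{Bl} states that
$$\Cp(K\times L,\Omega'\times\Delta)=\Cp(K,\Omega')\,\Cp(L,\Delta)$$
for compact sets $K\subset\Omega'$. Applying \eqref{ing} to $A\times L,\dots,D\times L$, we obtain \eqref{ing} in $\Omega'$.
\end{proof}

\section{Proof of Theorem \ref{th:three}}\label{sec:three}

We need two more properties of the energy on a compact K\"ahler manifold, both recalled in \cite[Section 2]{DDL2}. First, $E$ is strictly increasing: if $u\le v$ and $u\ne v$, then $E(u)<E(v)$. Second, let $P(u,v)$ be the largest $\omega$-psh function below $u$ and $v$. Then $E(u)+E(v)-2E(P(u,v))$ is the distance $d_1(u,v)$ of \cite{Da}. The triangle inequality for $u,\max(u,v),v$ reads
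\begin{equation}\label{darvas}
E(u)+E(v)\le E(P(u,v))+E(\max(u,v)).
\end{equation}
Together these facts give the following lemma, which applies in particular to $\mathcal L^+$.

\begin{lemma}\label{le:strict}
Let $u,v,w,w'$ be bounded $\omega$-psh functions with $w\ge\max(u,v)$ and $w'\ge P(u,v)$. Then $E(u)+E(v)\le E(w)+E(w')$. The inequality is strict if $w>\max(u,v)$ at some point.
\end{lemma}

For a compact set $K\subset\C^n$, let $V_K:=\sup\{u\in\mathcal L:\ u\le0\text{ on }K\}$. We say that $K$ is \emph{regular} if $V_K$ is continuous. In this case $V_K\in\mathcal L^+$, and $\{V_K=0\}$ is the polynomial hull of $K$. Finite unions, products and invertible affine images of regular sets are regular, and so are nontrivial plane continua \cite[Chapter 5]{Kl}.

\begin{lemma}\label{le:small}
Let $\Omega$ be hyperconvex with $0\in\Omega$, and let $K,K'$ be regular compact sets. Put $L:=\log(1/\epsilon)$. Then
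$$\lim_{\epsilon\to0}L^{n+1}\big(\Cp(\epsilon K,\Omega)-\Cp(\epsilon K',\Omega)\big)=(n+1)\big(E(V_{K'})-E(V_K)\big).$$
\end{lemma}

\proof
Put $U_\epsilon(z):=L\,(1+u_{\epsilon K}(\epsilon z))$ on $\epsilon^{-1}\Omega$, and define $U'_\epsilon$ in the same way from $K'$. There is a constant $c$ such that, for small $\epsilon$,
$$\{V_K\le L-c\}\subset\epsilon^{-1}\Omega\subset\{V_K<L+c\}.$$
We claim that
\begin{equation}\label{sandwich}
\frac{L}{L+c}V_K\le U_\epsilon\le\frac{L}{L-c}V_K\quad\text{on }\epsilon^{-1}\Omega.
\end{equation}
The first inequality holds because $V_K(z/\epsilon)/(L+c)-1$ competes in the definition of $u_{\epsilon K}$. The second is clear where $V_K\ge L-c$. For any competitor $u$, consider the function equal to $\max\big((L-c)(1+u(\epsilon z)),V_K(z)\big)$ on $\{V_K<L-c\}$ and to $V_K$ elsewhere. It belongs to $\mathcal L$ and is at most $0$ on $K$, so it is at most $V_K$. This proves \eqref{sandwich}.

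It follows that $U_\epsilon\to V_K$ locally uniformly, and that $U_\epsilon-V_K$ is bounded on $\epsilon^{-1}\Omega$, uniformly in $\epsilon$. The same holds for $K'$. In particular $U'_\epsilon-U_\epsilon$ is uniformly bounded. By \eqref{cocycle} and \eqref{dirichlet},
$$L^{n+1}\big(\Cp(\epsilon K)-\Cp(\epsilon K')\big)=\sum_{j=0}^n\int(U'_\epsilon-U_\epsilon)\,\mu_{\epsilon,j},$$
where $\mu_{\epsilon,j}:=(dd^cU_\epsilon)^j\wedge(dd^cU'_\epsilon)^{n-j}$. These measures converge weakly on $\C^n$ to the probability measure $(dd^cV_K)^j\wedge(dd^cV_{K'})^{n-j}$.

Choose balls with $K\cup K'\subset\overline B(0,a)$ and $B(0,b)\subset\Omega$. By monotonicity of mixed masses in $\mathcal E_0$, the mass of $\mu_{\epsilon,j}$ is at most
$$L^n\,\Cp\big(\overline B(0,\epsilon a),B(0,b)\big)=\Big(\frac{L}{L+\log(b/a)}\Big)^n,$$
which tends to $1$. So no mass escapes to infinity, and we can pass to the limit in the integrals. The result follows from \eqref{E}.
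\endproof

From now on $n\ge2$. We write $z''=(z_3,\dots,z_n)$ and $\|z''\|:=\max_{j\ge3}|z_j|$. When $n=2$, all terms involving $z''$ are omitted. Put $\ell(z):=z_1+z_2$ and
\begin{equation}\label{AB}
\begin{aligned}
A&:=\{|z_1|\le4,\ |z_2|\le1,\ |z_1z_2|\le1,\ \|z''\|\le1\},\\
B&:=\{|z_1|\le1,\ |z_2|\le4,\ |z_1z_2|\le1,\ \|z''\|\le1\}.
\end{aligned}
\end{equation}
Their intersection $D$ is the closed unit polydisc. The line $\Lambda:=\{\ell=3,\ z''=0\}$, parametrized by $z_1$, misses $D$. Since $\frac14\cdot\frac{13}4<1$, we have
\begin{equation}\label{discs}
\Lambda\cap\{|z_1-3|\le\tfrac14\}\subset A,\qquad\Lambda\cap\{|z_1|\le\tfrac14\}\subset B.
\end{equation}

\begin{lemma}\label{le:equal}
The sets $A$, $B$, $D$ are regular, and
$$E(V_A)+E(V_B)=E(V_{A\cup B})+E(V_D).$$
\end{lemma}

\proof
Put $x:=\log|z_1|$, $y:=\log|z_2|$ and
$$W:=\max\big(0,\ x-\log4,\ y-\log4,\ \tfrac12(x+y),\ \log\|z''\|\big).$$
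If $\sigma$ is psh, $e^\sigma$ is continuous, $\sigma(\lambda z)=\sigma(z)+\log|\lambda|$ and $K=\{\sigma\le0\}$ is compact, then $V_K=\max(\sigma,0)$. This is seen by restricting to lines through $0$. Hence
$$V_A=\max(W,y),\qquad V_B=\max(W,x),\qquad V_D=\max(V_A,V_B).$$
Since $W\ge\frac12(x+y)\ge\min(x,y)$, we have $\min(V_A,V_B)=W$. Thus $A\cup B=\{W=0\}$ and $V_{A\cup B}=W$.

Now compute $E(V_A)-E(V_{A\cup B})$ and $E(V_D)-E(V_B)$ by \eqref{E}. Both integrands vanish outside the open set $\{V_A>V_B\}$. On this set, $V_D=V_A$ and $V_{A\cup B}=V_B$. So the two differences are equal.
\endproof

\begin{proof}[End of the proof of Theorem \ref{th:three}]
(i) We may assume $0\in\Omega$. Let $\Gamma$ be the arc $\{\zeta\in\C:\ |\zeta-3|=3,\ |\zeta|\ge\frac14\}$, and put
$$C':=\{z_1\in\Gamma,\ |\ell-3|\le\tfrac1{10},\ \|z''\|\le1\},\qquad C:=D\cup C'.$$
These sets are regular. Consider the point $q:=(3,0,\dots,0)$, which lies in $A\cap\Lambda$. By \eqref{discs}, the circle $\Lambda\cap\{|z_1-3|=3\}$ lies in $B\cup C$. The maximum principle gives
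$$V_{A\cup C}(q)=V_{B\cup C}(q)=0.$$

We claim that $V_C(q)>0$. As $\C\setminus\Gamma$ is connected, there is a polynomial $p$ in one variable with $p(3)=1$ and $|p|\le\frac12$ on $\Gamma$. By Runge's theorem, there is a polynomial $\chi$ as close as we wish to $0$ on $\{|\zeta|\le2\}$ and to $1$ on $\{|\zeta-3|\le\frac1{10}\}$. Since $|\ell|\le2$ on $D$, the polynomial $\chi(\ell)p(z_1)$ is larger in modulus at $q$ than on $C$. This proves the claim.

For a regular set $K$, put
$$\delta(K):=E(V_K)+E(V_{A\cup B\cup K})-E(V_{A\cup K})-E(V_{B\cup K}).$$
Lemma \ref{le:equal} says that $\delta(D)=0$. Lemma \ref{le:strict}, with $w=V_C$ and $w'=V_{A\cup B\cup C}$, gives $\delta(C)>0$. Take
$$(A_0,A_1,A_2,A_3):=(\epsilon D,\epsilon A,\epsilon B,\epsilon C').$$
The coefficients in \eqref{alt} have sum zero. By Lemma \ref{le:small}, the left-hand side of \eqref{alt}, multiplied by $L^{n+1}$, tends to $(n+1)(\delta(C)-\delta(D))>0$. So \eqref{alt} fails for small $\epsilon$.

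(ii) Let $Z$ be the random set. By Fubini's theorem, almost surely the image of $Z$ under $z\mapsto\langle z,\xi\rangle\in\C$ has zero area for almost every unit vector $\xi$. This forces $\dim_HZ\le2$, by Kaufman's argument for Marstrand's projection theorem (see \cite{Ma}). Indeed, if $\dim_HZ>2$, then $Z$ carries a compactly supported probability measure $\mu$ of finite Riesz $2$-energy. In terms of the Fourier transform, this means that
$$\int_{|\xi|=1}\int_\C|\hat\mu(\lambda\xi)|^2\,d\lambda\,d\xi=\mathrm{const}\int_{\C^n}|\hat\mu(\eta)|^2|\eta|^{2-2n}\,d\eta<\infty.$$
Then almost every projection of $\mu$ has an $L^2$ density, which is a contradiction.

Let $K\subset\R^n\subset\C^n$ be a small homothetic copy of the product of $n$ middle-third Cantor sets. It is not pluripolar, being a product of non-polar plane sets. Its box dimension is $n\log2/\log3$. Hence, almost surely,
$$\dim_H(Z-K)\le2+n\frac{\log2}{\log3}<2n,$$
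and $Z-K$ has measure zero. By Fubini's theorem again, for almost every $a$ with $a+K\subset\Omega$, the set $Z$ almost surely misses $a+K$.
\end{proof}

\section{Capacities on compact K\"ahler manifolds}\label{sec:global}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$. For a compact set $K\subset X$ and $t>0$, put
$$c_t(K):=\sup\Big\{\int_K\omega_u^n:\ u\text{ is $\omega$-psh},\ 0\le u\le t\Big\}.$$
The capacity of \cite{Ko,GZ} is $\Cp_\omega=c_1$. By scaling, $c_t=t^n\Cp_{\omega/t}$.

\begin{theorem}\label{th:global}
(i) The set function $\widetilde{\Cp}_\omega:=\int_0^1c_t\,dt$ is strongly subadditive on compact sets, and
$$\frac1{n+1}\Cp_\omega\le\widetilde{\Cp}_\omega\le\Cp_\omega.$$

(ii) For every $n\ge2$ there is a K\"ahler form $\omega$ on $\P^n$ such that $\Cp_\omega$ violates \eqref{ssa} for the sets $A,B$ in \eqref{AB}.
\end{theorem}

Put $\mathcal V:=\int_X\omega^n$ and
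$$h_t^K:=\big(\sup\{u\ \omega\text{-psh}:\ u\le t\text{ on }X,\ u\le0\text{ on }K\}\big)^*.$$
We recall from \cite[Section 4]{GZ}, applied to $\omega/t$, that $0\le h^K_t\le t$ and that $h_t^K=0$ on $K$ outside a pluripolar set. The Monge--Amp\`ere measure of $h_t^K$ is carried by $K\cup\{h_t^K=t\}$, and it gives mass $c_t(K)$ to $K$. Moreover, $h_t^K$ does not change if the constraint on $K$ is only imposed outside a pluripolar set.

\begin{lemma}\label{le:integral}
We have $E(h_t^K)=t\mathcal V-\int_0^tc_s(K)\,ds$.
\end{lemma}

\proof
We omit $K$ from the notation. For $0<s<t$ we have $0\le h_t-h_s\le t-s$. This difference vanishes on $K$ outside a pluripolar set, and it equals $t-s$ on $\{h_t=t\}$. As in \eqref{convex},
$$\int_X(h_t-h_s)\,\omega_{h_t}^n\le E(h_t)-E(h_s)\le\int_X(h_t-h_s)\,\omega_{h_s}^n.$$
Therefore
$$(t-s)(\mathcal V-c_t)\le E(h_t)-E(h_s)\le(t-s)(\mathcal V-c_s).$$
Since $c_t$ is monotone in $t$ and $E(h_t)\to0$ as $t\to0$, the formula follows by taking Riemann sums.
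\endproof

\begin{proof}[End of the proof of Theorem \ref{th:global}]
(i) For $t\le1$ we have $\omega_{tu}\ge t\omega_u$, and hence $t^nc_1\le c_t\le c_1$. This gives the comparison with $\Cp_\omega$. For compact sets $K,K'$ we have
$$h_1^{K\cap K'}\ge\max(h_1^K,h_1^{K'}),\qquad h_1^{K\cup K'}\ge P(h_1^K,h_1^{K'}).$$
Strong subadditivity now follows from Lemmas \ref{le:strict} and \ref{le:integral}.

(ii) For a continuous weight $\phi$ and a compact set $K\subset\C^n$, put
$$H_t^K:=\big(\sup\{u\in\mathcal L:\ u\le\phi+t\text{ on }\C^n,\ u\le\phi\text{ on }K\}\big)^*$$
and
$$J_\phi(t):=E(H_t^{A\cup B})+E(H_t^D)-E(H_t^A)-E(H_t^B).$$
If $dd^c\phi$ extends to a K\"ahler form $\omega$ on $\P^n$, then $H_t^K=\phi+h_t^K$, and Lemma \ref{le:integral} gives
$$J_\phi(t)=\int_0^t\big(c_s(A)+c_s(B)-c_s(A\cup B)-c_s(D)\big)\,ds.$$
So it suffices to find such a $\phi$ and $t_1<t_2$ with $J_\phi(t_1)>J_\phi(t_2)$. The integrand is then negative for some $s$, and the form $\omega/s$ has the required property.

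We first consider a degenerate weight. For $M\ge7$, let
$$\phi:=\log\max\Big(1,\ \frac{|\ell|}5,\ \frac{|z_1-3|}M,\ \|z''\|\Big).$$
It vanishes on $A\cup B$, so $H_t^K\le V_K$ for $K=A,B,A\cup B,D$. For $t_2$ large we have $V_K\le\phi+t_2$, and hence $H_{t_2}^K=V_K$ for these four sets. By Lemma \ref{le:equal}, $J_\phi(t_2)=0$.

Now take $t_1:=\log\frac52$ and $p:=(0,3,0,\dots,0)\in B\cap\Lambda$. Then $H_{t_1}^B(p)\le0$. The function $\log^+(|\ell|/2)$ competes in the definition of $H_{t_1}^D$, so $H^D_{t_1}(p)\ge\log\frac32$. On $\Lambda$, the subharmonic function $H^A_{t_1}$ is at most $t_1$ where $|z_1-3|\le M$. By \eqref{discs}, it is at most $0$ where $|z_1-3|\le\frac14$. The three circles theorem gives
$$H^A_{t_1}(p)\le t_1\frac{\log12}{\log(4M)}.$$
We fix $M$ so large that this is less than $\log\frac32$. Then Lemma \ref{le:strict}, with $w=H^D_{t_1}$ and $w'=H^{A\cup B}_{t_1}$, shows that $J_\phi(t_1)>0=J_\phi(t_2)$.

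It remains to smooth $\phi$. Write $\phi=\log\max_{0\le i\le n}|\ell_i|$, where the $\ell_i$ are linearly independent affine functions. The weights
$$\phi_j:=\Big(1-\frac1j\Big)\frac1{2j}\log\sum_{i=0}^n|\ell_i|^{2j}+\frac1j\phi_{FS}$$
define K\"ahler forms on $\P^n$ and converge uniformly to $\phi$. The function $H_t^K$ depends on the weight in a $1$-Lipschitz way for the uniform norm, and $E$ is $1$-Lipschitz as well. Hence $J_{\phi_j}(t_1)>J_{\phi_j}(t_2)$ for large $j$.
\end{proof}

\begin{remark}\normalfont
Let $d$ be the Fekete--Leja transfinite diameter in $\C^n$. For non-pluripolar compact sets $K$, Rumely's formula expresses $\log d(K)$ as a decreasing affine function of $E(V_K^*)$, see \cite{Ru,BB}. Pluripolar compact sets have $d(K)=0$ \cite{LT}. So Lemma \ref{le:strict}, applied to the functions $V_K^*$, also gives
$$d(K\cup K')\,d(K\cap K')\le d(K)\,d(K')$$
for all compact sets $K,K'\subset\C^n$. For $n=1$ this is Renggli's inequality \cite{Re}.
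\end{remark}

\begin{thebibliography}{DDL21}

\bibitem[\AA C23]{AC} P. \AA hag and R. Czy\.z. Geodesics in the space of $m$-subharmonic functions with bounded energy. {\em Int. Math. Res. Not.}, 2023.

\bibitem[BT82]{BT} E. Bedford and B. A. Taylor. A new capacity for plurisubharmonic functions. {\em Acta Math.}, 149:1--40, 1982.

\bibitem[BB10]{BB} R. Berman and S. Boucksom. Growth of balls of holomorphic sections and energy at equilibrium. {\em Invent. Math.}, 181:337--394, 2010.

\bibitem[B\l 00]{Bl} Z. B\l ocki. Equilibrium measure of a product subset of $\C^n$. {\em Proc. Amer. Math. Soc.}, 128:3595--3599, 2000.

\bibitem[Ce98]{Ce1} U. Cegrell. Pluricomplex energy. {\em Acta Math.}, 180:187--217, 1998.

\bibitem[Ce04]{Ce2} U. Cegrell. The general definition of the complex Monge--Amp\`ere operator. {\em Ann. Inst. Fourier}, 54:159--179, 2004.

\bibitem[Ch54]{Ch} G. Choquet. Theory of capacities. {\em Ann. Inst. Fourier}, 5:131--295, 1954.

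\bibitem[Da15]{Da} T. Darvas. The Mabuchi geometry of finite energy classes. {\em Adv. Math.}, 285:182--219, 2015.

\bibitem[DDL18]{DDL1} T. Darvas, E. Di Nezza, and C. H. Lu. $L^1$ metric geometry of big cohomology classes. {\em Ann. Inst. Fourier}, 68:3053--3086, 2018.

\bibitem[DDL21]{DDL2} T. Darvas, E. Di Nezza, and C. H. Lu. The metric geometry of singularity types. {\em J. Reine Angew. Math.}, 771:137--170, 2021.

\bibitem[FO87]{FO} M. Fukushima and M. Okada. On Dirichlet forms for plurisubharmonic functions. {\em Acta Math.}, 159:171--213, 1987.

\bibitem[GZ05]{GZ} V. Guedj and A. Zeriahi. Intrinsic capacities on compact K\"ahler manifolds. {\em J. Geom. Anal.}, 15:607--639, 2005.

\bibitem[GZ17]{GZbook} V. Guedj and A. Zeriahi. {\em Degenerate complex Monge--Amp\`ere equations}. EMS Tracts in Mathematics 26, 2017.

\bibitem[In71]{In} A. W. Ingleton. Representation of matroids. In {\em Combinatorial mathematics and its applications}, pages 149--167. Academic Press, 1971.

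\bibitem[Kl91]{Kl} M. Klimek. {\em Pluripotential theory}. Oxford University Press, 1991.

\bibitem[Ko03]{Ko} S. Ko\l odziej. The Monge--Amp\`ere equation on compact K\"ahler manifolds. {\em Indiana Univ. Math. J.}, 52:667--686, 2003.

\bibitem[LT84]{LT} N. Levenberg and B. A. Taylor. Comparison of capacities in $\C^n$. In {\em Lecture Notes in Math.} 1094, pages 162--172. Springer, 1984.

\bibitem[Ma15]{Ma} P. Mattila. {\em Fourier analysis and Hausdorff dimension}. Cambridge University Press, 2015.

\bibitem[Mo05]{Mo} I. Molchanov. {\em Theory of random sets}. Springer, 2005.

\bibitem[Ni04]{Ni} S. Nivoche. Proof of a conjecture of Zahariuta concerning a problem of Kolmogorov on the $\epsilon$-entropy. {\em Invent. Math.}, 158:413--450, 2004.

\bibitem[PS23]{PS} A. C. Ponce and D. Spector. Some remarks on capacitary integrals and measure theory. arXiv:2302.11847, 2023.

\bibitem[Re57]{Re} H. Renggli. An inequality for logarithmic capacities. {\em Pacific J. Math.}, 7:1313--1314, 1957.

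\bibitem[RS58]{RS} C. A. Rogers and G. C. Shephard. Convex bodies associated with a given convex body. {\em J. London Math. Soc.}, 33:270--281, 1958.

\bibitem[Ru07]{Ru} R. Rumely. A Robin formula for the Fekete--Leja transfinite diameter. {\em Math. Ann.}, 337:729--738, 2007.

\bibitem[Th88]{Th} J. Thorbi\"ornson. A counterexample to the strong subadditivity of extremal plurisubharmonic functions. {\em Monatsh. Math.}, 105:245--248, 1988.

\end{thebibliography}

\end{document}
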